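# Transmission eigenvalues and the threshold for open channels in disordered systems with mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete distribution of transmission eigenvalues for a barrier placed between two mirror-image scattering media. The result is exact in the limit of many modes, for any lossless medium that mixes the modes isotropically. Perfectly transmitted channels appear at a sharp threshold, which we obtain in closed form for cavities and diffusive slabs. For a barrier of transmittance $\Gamma\ll1$, the required length of symmetric disorder is $0.6627\,\Gamma^{-1/2}$ mean free paths, against $\Gamma^{-1}$ without symmetry. The barrier-free bimodal law is recovered only far above this threshold.

---

The average transmission of a multichannel system gives only part of its behavior. What wavefront shaping can achieve is set by the eigenvalues $\tau_n$ of $t^\dagger t$, where $t$ is the transmission matrix. In a diffusive sample their distribution is bimodal and contains open channels with $\tau\to1$ [1,2]. A barrier of transmittance $\Gamma\ll1$ removes these channels. Ordinary disorder restores them only when its length $s=L/\ell$, in units of the mean free path, reaches $1/\Gamma$ [3,4].

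Mirror symmetry changes this picture. Whitney, Marconcini and Macucci calculated the enhanced mean conductance of a symmetric double cavity [5]. Chéron, Félix and Pagneux found the effect numerically in diffusive slabs, together with a bimodal distribution [6], and studied losses and defects [7]. Davy *et al.* measured the enhancement and the open channels in a microwave cavity, and compared the conductance with a fitted scaling model [8]. Borcea and Garnier have since analyzed the mean transmitted intensity [9]. Another theoretical study, whose text we could not consult, is Ref. [10]. The effect has also been used for inverse design and sensing [11]. To our knowledge, neither the eigenvalue distribution nor the condition for open channels has been derived.

In this article, we derive both. First, we reduce the transmission problem to a Hermitian eigenvalue problem for one half of the sample and solve it for many modes. Second, we find the threshold for open channels and evaluate it for cavities and slabs. The work is theoretical, and the proofs are given in the Supplementary Material.

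The left half of the system connects $N$ ports to $M$ modes in the plane of the barrier. Its scattering matrix is unitary and symmetric,

$$
S_h=\begin{pmatrix} r_h& t_h^T\\ t_h&\rho\end{pmatrix},
$$

where $\rho$ is the $M\times M$ reflection matrix seen from the barrier. The right half is its mirror image. The barrier transmits mode $n$ with amplitude $i\gamma_n=i\sqrt{\Gamma_n}$ and reflects it with amplitude $c_n=\sqrt{1-\Gamma_n}$. We call $\kappa_n=c_n/\gamma_n$ its opacity, set $K=\mathrm{diag}(\kappa_n)$ and $Y=\sqrt{1+K^2}$, and define

$$
H=K+\rho^\dagger K\rho-Y\rho-\rho^\dagger Y,\qquad D=1-\rho^\dagger\rho . \tag{1}
$$

**Result 1.** *In every sample without a trapped mode, the roots $x_n$ of $\det(H-xD)=0$ are real, and the nonzero transmission eigenvalues are $\tau_n=1/(1+x_n^2)$.*

An open channel is therefore a null vector of $H$.

We now make the standard isotropy assumption [2]: $\rho=u\sqrt R\,u^T$, with $u$ uniform on the unitary group and $R=\mathrm{diag}(R_n)$ given. As $M\to\infty$, the distributions of the $R_n$ and of the $\kappa_n$ are assumed to converge without outliers. The limiting support of $\kappa$ is a bounded interval or a point. Brackets denote averages over these limits. The mean transmittance of one half, $T_h=1-\langle R\rangle$, lies strictly between 0 and 1.

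The distribution of $R$ is otherwise arbitrary. It can therefore include the internal reflections that the model used in Ref. [8] leaves out. It enters through two functions,

$$
J(z)=z\langle(1-R)m\rangle,\qquad \omega(z)=z\frac{\langle Rm\rangle}{\langle m\rangle},\qquad m=\frac1{1-z^2R}. \tag{2}
$$

**Result 2.** *The density of transmission eigenvalues per mode converges in probability to a nonrandom law $P(\tau)$, and the largest eigenvalue $\tau_{\max}$ converges to the top of its support. The function*

$$
\mathcal J(y)=\lim_{M\to\infty}\frac1M\sum_n\frac{\cosh y}{x_n-\sinh y}
$$

*is analytic for $0<\mathrm{Im}\,y<\pi$. Near $y=i\pi/2$ it equals $J(z)$, where $z$ is the unique small solution of*

$$
J(z)=\left\langle\frac{\cosh w}{\kappa-\sinh w}\right\rangle,\qquad w=y+2\,\mathrm{artanh}\,\omega(z). \tag{3}
$$

*This determines $\mathcal J$ throughout the strip. For $0<\tau<1$, in the sense of measures,*

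$$
P(\tau)=\frac{\mathrm{Im}\,[\mathcal J(y+i0)+\mathcal J(-y+i0)]}{2\pi\,\tau\sqrt{1-\tau}},\qquad \tau=\frac1{\cosh^2y}. \tag{4}
$$

The first moment provides a check. For a uniform barrier, linearizing Eq. (3) gives the conductance $g=\sum_n\tau_n$ as

$$
M/g=Z+\kappa^2/Z,\qquad Z=2/T_h-1. \tag{5}
$$

This is the semiclassical formula of Ref. [5]. For a slab, $Z=1+s$, and the second term is the enhancement term of Ref. [8] with $\varsigma_c=1/2$ in place of the fitted 0.4.

We next ask when $P(\tau)$ reaches $\tau=1$. Let $R_{\max}$ be the top of the support of $R$. We call the half *regular* if the connected component of that support containing $R_{\max}$ has weight at least $1/2$. This holds whenever the support is an interval, as for a diffusive slab. It also holds for every cavity with $N\le M/2$, whatever it contains, since at least $M-N$ of the $R_n$ equal 1.

**Result 3.** *For a uniform barrier with $0<\Gamma<1$, define*

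$$
\kappa_c=\inf_{0<z<R_{\max}^{-1/2}}\frac{\langle(1+z^2R)\,m\rangle}{z\,\langle(1-R)\,m\rangle}. \tag{6}
$$

*If $\kappa>\kappa_c$, then $\tau_{\max}$ tends to a limit smaller than 1. If $\kappa\le\kappa_c$ and the half is regular, then $\tau_{\max}\to1$ and every interval $(1-\epsilon,1]$ contains a finite fraction of the channels. Moreover,*

$$
\frac{2\sqrt{1-T_h}}{T_h}\ \le\ \kappa_c\ \le\ \min_{0<z<1}\frac{1+(1-2T_h)z^2}{T_h\,z(1-z^2)}\ \le\ \frac1{T_h}\left(\frac{1+\sqrt5}2\right)^{5/2}. \tag{7}
$$

*The first bound is attained when all $R_n$ are equal, and the second when every $R_n$ is 0 or 1.*

For strongly reflecting regular halves, the critical transmittance of the barrier thus lies between $0.090\,T_h^2$ and $0.25\,T_h^2$. Open channels exist whenever $Z^2\ge1+\kappa^2$. For an opaque barrier they therefore appear, to leading order, no later than the conductance maximum at $Z=\kappa$. The golden-ratio constant in Eq. (7) also governs the excitation gap of a chaotic Andreev billiard [12].

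We now apply these results to a wall with $N=pM$ ideal ports, followed by disorder of length $s/2$. We describe this half by the known many-mode solution of the scaling equation [2,4], which in our notation reads

$$
J=p\tanh(\mathrm{artanh}\,z-sJ/2). \tag{8}
$$

Equation (6) becomes

$$
\kappa_c=\min_J\left[\sinh w+\frac{\cosh w}{J}\right],\qquad w=sJ+2\,\mathrm{artanh}\frac Jp-2\,\mathrm{artanh}\,J . \tag{9}
$$

For a cavity with $p\le1/2$, the range is $0<J<p$. For an open waveguide ($p=1$), $w=sJ$ and the range is $J>0$. The mode numbers of Ref. [8] ($N=8$, $M\simeq23$ at 14 GHz) give a critical transmittance of about 0.015 at $s=0$. This value is only indicative, since an empty rectangular cavity is not isotropic.

For an opaque barrier in an open waveguide, the whole distribution is explicit. The barrier may depend on the angle of incidence.

**Result 4.** *Take $p=1$. After $M\to\infty$, let $s$ and all opacities tend to infinity with $\sigma=s\langle\sqrt\Gamma\rangle$ fixed. Then, weakly on $0<\tau<1$,*

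$$
sP(\tau)\to\frac{\theta(y)+\theta(-y)}{\pi}\,\frac1{2\tau\sqrt{1-\tau}}. \tag{10}
$$

*Here $\theta=0$ for $y\le y_-=\mathrm{arsinh}(1/\sigma)-\sqrt{1+\sigma^2}$. For $y>y_-$, $\theta$ is the unique solution in $(0,\pi)$ of*

$$
y=\mathrm{arsinh}\frac{\theta}{\sigma\sin\theta}-\cos\theta\,\sqrt{\sigma^2+\frac{\theta^2}{\sin^2\theta}}. \tag{11}
$$

The last factor of Eq. (10) is the barrier-free bimodal law. The edge $y_-$ vanishes at $\sigma=0.6627\ldots$, the Laplace limit of Kepler's equation. Below this value, the distribution stops at $\tau=1/\cosh^2y_-$. Above it, an inverse-square-root peak of open channels is present.

The barrier-free law reported in Ref. [6] is the limit $\sigma\to\infty$, in which $\theta\to\pi/2$. At the conductance maximum, $\sigma=1$, we have $\theta(0)\simeq0.87$, so the peak has only about 55% of its barrier-free weight. For a uniform barrier with $\Gamma=10^{-4}$, Eq. (9) shows that about 65 mean free paths open the channels, instead of $10^4$.

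Two exact statements, valid at any $M$, concern the imperfections studied in Ref. [8]. First, shift a uniform barrier by $\Delta x$ within a scatterer-free gap. Suppose that the reflection phase $\delta=2k\Delta x$ is the same for all modes, with $|\delta|\le\pi/2$. Then, in each sample,

$$
\tau_n(\Gamma,\delta)=\frac{\Gamma}{\Gamma_\delta}\,\tau_n(\Gamma_\delta,0),\qquad \Gamma_\delta=\Gamma+(1-\Gamma)\sin^2\delta. \tag{12}
$$

No eigenvalue can exceed $\Gamma/\Gamma_\delta$. For an opaque barrier this ceiling is halved at $\Delta x\simeq\lambda\sqrt\Gamma/4\pi$, in line with the subwavelength sensitivity found in Ref. [7].

Second, suppose that each half absorbs at most a fraction $\epsilon$ of the unreflected flux of any wave sent from the barrier. Then

$$
(1-\epsilon)^2\tau_n^0\le\tau_n\le\tau_n^0, \tag{13}
$$

where the $\tau_n^0$ are given by Result 1 for the same $\rho$.

In conclusion, the enhancement observed in Ref. [8] can be described channel by channel, with no fitted constant. Mirror symmetry reduces the length of disorder needed for perfect transmission to the order of the square root of its usual value. Results 2–4 assume isotropy, many modes and no absorption. We have not obtained the full distribution with losses or with a mode-dependent shift.

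## Supplementary Material

**Proof of Result 1.** Let $a$, $b$ and $f$ be the incident, reflected and transmitted amplitudes at the ports. Let $\chi$ arrive at the barrier from the left, and let $\psi'$ and $\psi$ leave it to the left and right. The barrier imposes

$$
\psi=i\gamma\chi+c\rho\psi,\qquad \psi'=c\chi+i\gamma\rho\psi. \tag{S1}
$$

Hence $\chi=-i(Y-K\rho)\psi$ and $\psi'=-i(K-Y\rho)\psi$. Unitarity of $S_h$ gives $\psi'=t_h^*b+\rho^\dagger\chi$ and $t_h^*t_h^T=D$, where the star denotes complex conjugation. Since $f=t_h^T\psi$, we obtain $t_h^*b=-iH\psi$ and $t_h^*f=D\psi$.

With the unitary matrix $V=c+i\gamma$,

$$
H-iD=(1-\rho^\dagger V)\,YV^\dagger\,(1-V\rho). \tag{S2}
$$

This is invertible unless $V\rho$ or $V^\dagger\rho$ has eigenvalue 1, which describes a trapped mode. Therefore

$$
f=i\Theta_0(b-f),\qquad \Theta_0=t_h^T(H-iD)^{-1}t_h^* .
$$

The map $a\mapsto b-f$ is the scattering matrix of the odd sector [13] and is unitary. Thus $t$ and $\Theta_0$ have the same singular values.

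The resolvent identity gives $\Theta_0-\Theta_0^\dagger=2i\Theta_0\Theta_0^\dagger=2i\Theta_0^\dagger\Theta_0$. So $\Theta_0$ is normal, and its nonzero eigenvalues have the form $1/(x-i)$ with $x$ real. They are also the nonzero eigenvalues of $(H-iD)^{-1}D$, which means $\det(H-xD)=0$. ∎

**Tools for the many-mode limit.** We write $\mathrm{tr}$ for the normalized trace and $\|A\|_2^2=\mathrm{tr}\,A^\dagger A$. We call $A$ centered if $\mathrm{tr}\,A=0$. We use three published results of free probability.

* **(F1)** Independent GOE matrices, together with a deterministic diagonal matrix whose spectrum converges without outliers, converge strongly to a free family. That is, the traces and operator norms of all polynomials converge [14].
* **(F2)** If $\alpha$ and $\beta$ are centered and $*$-free, the spectral radius of $\alpha\beta$ is $\|\alpha\|_2\|\beta\|_2$ [15].
* **(F3)** Let $A_1,A_2$ be free and self-adjoint, and let $G(E)=\mathrm{tr}(E-A_1-A_2)^{-1}$ for $\mathrm{Im}\,E>0$. The conditional expectation $Q_j$ of this resolvent onto the algebra of $A_j$ equals $(\zeta_j-A_j)^{-1}$. The $\zeta_j(E)$ are analytic scalars with $\zeta_1+\zeta_2-E=1/G$ [16].

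Statement (F3) extends to any real $E$ outside the spectrum at which $G\ne0$, because $\zeta_j=(1+\mathrm{tr}\,A_jQ_j)/G$. There, $\zeta_j$ is real and outside the spectrum of $A_j$. Differentiating $G=\mathrm{tr}(\zeta_j-A_j)^{-1}$ shows that $\zeta_j'>0$.

**Proof of Result 2.**

*Existence of the limit.* Write $u=Od$, where $d$ is the principal square root of $u^Tu$. Then $O$ is real orthogonal, uniformly distributed and independent of $d$. Conjugation by $O$ turns $(\rho,K)$ into $(d\sqrt R\,d,\ O^TKO)$.

The real symmetric matrices $-i\log d$ and $O^TKO$ are independent and orthogonally invariant. Their spectra fill intervals without outliers. Following Ref. [17], couple each to a GOE matrix with the same ordered eigenvectors. Each is then a fixed continuous function of its GOE matrix, up to an error whose norm tends to zero in probability. By (F1), $(d,R,O^TKO)$ converges strongly to a free family.

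In this limit $\rho=d^2(d^\dagger\sqrt R\,d)$, where $d^2$ is a Haar unitary free from the second factor. The pair $(\rho,K)$ therefore has the distribution of $(u_1\sqrt R\,u_2^\dagger,K)$, with $u_1,u_2$ Haar unitaries and all four elements free. From now on we work with these limiting operators. Define

$$
\mathcal H=\begin{pmatrix}0&\rho^\dagger\\ \rho&0\end{pmatrix},\qquad \sigma_x=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

The spectral law of $\mathcal H$ is that of $\pm\sqrt R$.

The operator $\mathcal H$ is free from the algebra generated by $K$ and $\sigma_x$. To see this, note that $\mathcal H$ is $\sqrt R\,\sigma_x$ conjugated by $\mathrm{diag}(u_2,u_1)$, and that centered elements of either algebra have centered diagonal entries. Expand an alternating product into entries, and split each off-diagonal function of $R$ or $K$ into a centered part and a scalar. A scalar only brings two different $u_j$ together. Every resulting word is therefore reduced and has zero trace.

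By (F2), $\mathcal HV\sigma_x=\mathrm{diag}(\rho^\dagger V,\rho V)$ has spectral radius $\langle R\rangle^{1/2}<1$. Equation (S2) shows that $H-iD$ is invertible in the limit. Hence

$$
\Theta=D^{1/2}(H-iD)^{-1}D^{1/2}
$$

converges strongly. It is normal and has the same nonzero eigenvalues as $\Theta_0$. This proves the convergence of the eigenvalue density and of $\tau_{\max}$, and the existence and analyticity of $\mathcal J$.

Also, $\tau=1$ lies in the support of $P$ exactly when $i$ lies in the spectrum of $\Theta$. Since $1+i(H-iD)^{-1}D=(H-iD)^{-1}H$,

$$
1\in\mathrm{supp}\,P\iff H\text{ is not invertible in the limit}. \tag{S3}
$$

*Derivation of Eq. (3).* Put $x=\sinh y$ and

$$
B=(K+x)^{-1}(\cosh y-Y\sigma_x).
$$

For $\cosh y\ne0$, the Schur complement of the lower diagonal block of $\mathcal H+B$ is $(xD-H)/\cosh y$. The other Schur complement follows by exchanging $\rho$ and $\rho^\dagger$, which preserves the distribution. Thus

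$$
\mathcal J(y)=\cosh y\;\mathrm{tr}\,D(H-xD)^{-1}=-\mathrm{tr}\,[(1-\mathcal H^2)(\mathcal H+B)^{-1}]. \tag{S4}
$$

We use a factorization of the kind introduced by Haagerup [18]. With $\omega=\omega(z)$, set

$$
\alpha=(1-z\mathcal H)^{-1}(\mathcal H-\omega),\qquad \beta=(1+zB)(B+\omega)^{-1}.
$$

Multiplying out gives

$$
(1-z\omega)(\mathcal H+B)=(1-z\mathcal H)(1+\alpha\beta)(B+\omega). \tag{S5}
$$

Equation (2) implies

$$
\mathrm{tr}\,\alpha=0,\qquad 1-z\omega=\frac1{\langle m\rangle},\qquad z=\frac{\omega+J}{1+\omega J}. \tag{S6}
$$

Write $\kappa=\sinh\xi$. The eigenvalues of $B$ are $\tanh\frac{y-\xi}2$ and $\coth\frac{y+\xi}2$. Those of $(1+\omega B)(B+\omega)^{-1}$ are then $\coth\frac{w-\xi}2$ and $\tanh\frac{w+\xi}2$, whose mean is $\cosh w/(\sinh w-\kappa)$. By the last identity in Eq. (S6),

$$
(1+\omega J)\,\mathrm{tr}\,\beta=J-\left\langle\frac{\cosh w}{\kappa-\sinh w}\right\rangle. \tag{S7}
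$$

Equation (3) is therefore the condition that $\beta$ be centered.

At $y=i\pi/2$ this condition holds with $z=0$. The $z$-derivative of the right side of Eq. (S7) is then $T_h+2\langle R\rangle g_B$, where $g_B=\langle(1+i\kappa)^{-1}\rangle$. Its real part is positive, so there is a unique small analytic solution $z(y)$.

At the same point, $\alpha=\mathcal H$ and $\beta=B^{-1}$ is unitary. Hence $\|\alpha\|_2\|\beta\|_2<1$ nearby. By (F2) and Eq. (S5), we have the norm-convergent expansion

$$
(\mathcal H+B)^{-1}=(\beta-z)\sum_{n\ge0}(-\alpha\beta)^n\,(1-z\mathcal H)^{-1}.
$$

Insert it in Eq. (S4). After a cyclic permutation, each term containing $\beta$ is an alternating product in which only the leading function of $\mathcal H$ may be uncentered. Splitting off the mean of that factor shows that the trace vanishes. The remaining term is

$$
\mathcal J=z\,\mathrm{tr}\,[(1-\mathcal H^2)(1-z\mathcal H)^{-1}]=J(z).
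$$

Stieltjes inversion, with $|d\tau/dy|=2\tau\sqrt{1-\tau}$, gives Eq. (4). Finally,

$$
-\mathcal J'(i\pi/2)=\lim\frac1M\sum_n\frac1{1+ix_n}=\frac1{1/g_B+2\langle R\rangle/T_h}. \tag{S8}
$$

The real part is $g/M$, which gives Eq. (5). ∎

**Proof of Result 3.** At $y=0$ we have $c(\mathcal H+B)=\gamma-A$, with $A=\sigma_x-c\mathcal H$. By Eq. (S3) and the Schur complement above, open channels exist exactly when $\gamma$ is in the spectrum of $A$. Related resolvent norms are studied in Ref. [19].

Define

$$
\Psi_E(z)=(E+c/z)\,(E+c\,\omega(z)).
$$

The ratio in Eq. (6) equals $(1+z\omega)/(z-\omega)$, and

$$
\Psi_\gamma-1=\frac{c\gamma}{z}\,[1+z\omega-\kappa(z-\omega)].
$$

So $\kappa>\kappa_c$ exactly when $\Psi_\gamma<1$ somewhere on $I=(0,R_{\max}^{-1/2})$.

We need two representations of $\omega'$. The Nevanlinna representation of the reciprocal Stieltjes transform of $\mathcal H$ gives

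$$
\omega=\int\frac{z\,d\mu(l)}{1-z^2l^2},\qquad \omega'=\int\frac{1+z^2l^2}{(1-z^2l^2)^2}\,d\mu(l), \tag{S9}
$$

where $\mu$ is a positive measure of mass $\langle R\rangle$ supported in $l^2\le R_{\max}$. Next, we have the identities

$$
(1-z\mathcal H)^{-1}=\langle m\rangle(1+z\alpha),\qquad \mathcal H(1-z\mathcal H)^{-1}=\langle m\rangle(\alpha+\omega). \tag{S10}
$$

Differentiating $\mathrm{tr}\,\alpha=0$ and using the second of them gives $\omega'=\mathrm{tr}\,\alpha^2$.

*If $\kappa>\kappa_c$, the channels are closed.* By Eq. (S9), $\Psi_\gamma$ is strictly convex on $I$ and diverges at 0. It therefore crosses 1 with negative slope. At the crossing put $v=\gamma+c/z$, so that $\gamma+c\omega=1/v$. We have $v>1$ because $z\omega<1$, and the negative slope means $z^2v^2\omega'<1$.

Now $B+\omega=(1/v-\sigma_x)/c$ is invertible, and $\beta=-zv\sigma_x$ is centered. Also $\|\alpha\|_2^2\|\beta\|_2^2=z^2v^2\omega'<1$. By (F2) and Eq. (S5), $\gamma-A$ is invertible.

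*If the channels are closed and the half is regular, then $\kappa>\kappa_c$.* Choose $E>\gamma$ in the same spectral gap of $A$, with $c^2\langle R\rangle<1-E^2$ and $G(E)\ne0$. This is possible because $\langle R\rangle<1$ and $G$ is strictly decreasing in the gap.

Apply (F3) with $A_1=\sigma_x$ and $A_2=-c\mathcal H$. Both have symmetric laws, so $G\neq0$ implies $\zeta_1,\zeta_2\ne0$. Write $\zeta_1=1/v$ and $\zeta_2=-c/z$. Then $1/G=\zeta_1-v=\zeta_2+c\omega$, and (F3) becomes

$$
v=E+c/z,\qquad 1/v=E+c\,\omega(z). \tag{S11}
$$

Here $z$ is real and $z^{-2}$ is outside the support of $R$. Differentiating $\Psi_E(z)=1$ with respect to $E$ gives $(1-z^2v^2\omega')\zeta_2'=1+v^2$. Hence

$$
z^2v^2\omega'<1. \tag{S12}
$$

It remains to show that $z\in I$, which we do in three steps.

1. Equation (S9) and the Cauchy–Schwarz inequality give $\omega'\ge\omega^2/(z^2\langle R\rangle)$. With Eqs. (S11) and (S12), this yields $(1-Ev)^2<c^2\langle R\rangle<1-E^2$. Thus $2v>E(1+v^2)$.

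2. Equation (S9) also gives $\omega'\ge|\omega/z|$, so $v^2|z\omega|<1$. By Eq. (S11) this reads $|v(1-Ev)|<|v-E|$. Squaring and factoring,
$$
E(1-v^2)\,[2v-E(1+v^2)]<0 .
$$
With step 1 we obtain $v>1$. It follows that $z>0$, $|z\omega|<1$ and $\langle m\rangle>0$.

3. By Eqs. (S10) and (S12),
$$
\langle m^2\rangle\le\mathrm{tr}(1-z\mathcal H)^{-2}=\langle m\rangle^2(1+z^2\omega')<2\langle m\rangle^2 .
$$
Let $q$ be the weight of the set $R>z^{-2}$, on which $m<0$. The Cauchy–Schwarz inequality gives $\langle m\rangle^2\le(1-q)\langle m^2\rangle$, so $q<1/2$. If $z^{-2}<R_{\max}$, regularity would force $q\ge1/2$. Therefore $z\in I$.

Then $\Psi_\gamma(z)<\Psi_E(z)=1$, so $\kappa>\kappa_c$.

*Bounds.* At fixed $z$, the ratio $(1+z\omega)/(z-\omega)$ increases with $\omega$, and hence with $\langle m\rangle$. Since $m$ is convex in $R$, Jensen's inequality gives $\langle m\rangle\ge1/(1-z^2\langle R\rangle)$. The ratio is therefore at least

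$$
\frac{1+z^2\langle R\rangle}{zT_h}\ \ge\ \frac{2\sqrt{\langle R\rangle}}{T_h}.
$$

For $z<1$, convexity shows that $\langle m\rangle$ is largest, at fixed mean, when $R$ takes only the values 0 and 1. This gives the second bound. For the last bound, replace $1-2T_h$ by 1 and take $z^2=\sqrt5-2$. ∎

**Derivation of Eq. (9).** By Eq. (S6), the ratio in Eq. (6) is $\sinh w+\cosh w/J$, with $w=2\,\mathrm{artanh}\,\omega$. Equation (8) gives the stated $w(J)$. For $p<1$, $J$ increases from 0 to $p$ on $I$. For $p=1$, it increases up to the branch point $dz/dJ=0$, at $J^2=1+2/s$. The function being minimized is then increasing for $J^2\ge1/s$, so this upper limit can be dropped.

**Proof of Result 4.** For $p=1$, we have $w(y)=y+s\mathcal J(y)$, which is analytic in the strip. Equation (S8) gives $|s\mathcal J'(i\pi/2)|\le1$, and hence $sg/M\le1$. The difference between $1/(x_n-\sinh y)$ and $1/(x_n-i)$ is bounded by a constant times $\tau_n$, locally uniformly in $y$. The functions $s\mathcal J$ are therefore locally bounded.

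Near $i\pi/2$, Eq. (3) converges to

$$
w-\sigma\cosh w=y,\qquad w(i\pi/2)=i\pi/2, \tag{S13}
$$

which has a unique local solution. By Vitali's theorem, $w$ converges throughout the strip and its limit obeys Eq. (S13).

Write $w=\eta+i\theta$. On the lines $\theta=0$ and $\theta=\pi$, Eq. (S13) gives $\mathrm{Im}\,y=\theta$. Hence $0<\theta<\pi$ inside the strip. As $y$ approaches a real point, $w$ stays bounded, and its limit points satisfy $\theta=\sigma\sinh\eta\sin\theta$. There are two cases.

* If $\theta=0$, then $y=\eta-\sigma\cosh\eta\le y_-$.
* If $0<\theta<\pi$, then $\sinh\eta=\theta/(\sigma\sin\theta)$, which gives Eq. (11). Along this curve $1-\sigma\sinh w\ne0$, so $y$ increases strictly from $y_-$ to infinity.

The boundary value of $s\,\mathrm{Im}\,\mathcal J$ is therefore $\theta(y)$, and Eq. (4) gives Eq. (10). ∎

**Shift and losses.** For a shifted uniform barrier, replace $c$ by $ce^{-i\delta}$ and $ce^{i\delta}$ in the two relations (S1). Together with $\chi=t_ha+\rho\psi'$, they give

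$$
t=i\gamma\,t_h^T\,(1-2c\cos\delta\;\rho+\rho^2)^{-1}\,t_h .
$$

Since $c\cos\delta=\sqrt{1-\Gamma_\delta}$, Eq. (12) follows.

For any barrier, the same elimination gives $t=t_h^TFt_h$, where $F$ depends only on $\rho$ and the barrier. The hypothesis on absorption means $(1-\epsilon)D\le t_h^*t_h^T\le D$. Thus $t_h^T=CD^{1/2}$, where the singular values of $C$ on the range of $D$ lie between $\sqrt{1-\epsilon}$ and 1. It follows that $t=Ct_0C^T$, where $t_0$ is the transmission matrix for lossless halves with the same $\rho$. The singular-value inequalities for products give Eq. (13).
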